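# A Robbins Theorem for Geometric Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an undirected graph on a point set, we ask whether its edges can be made one-way without creating long round trips. An obvious obstacle is a large *detour dilation* $\tau$: two points may have no short path other than the edge between them. We prove that in spaces of bounded dimension this is the only obstacle. Every graph on a point set of doubling dimension $d$ has an orientation with oriented dilation $(d\tau)^{O(1)}$, independently of the number of points and of their spread. The orientation can be computed in expected polynomial time, and no orientation has oriented dilation below $\tau$. An analogous result holds when only some edges have to be one-way. The dependence on the dimension is necessary: in general metric spaces, graphs of detour dilation at most $5$ can force arbitrarily large oriented dilation.

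## 1 Introduction

A geometric spanner is a network on a point set in which any two points are joined by a short path. In road networks, warehouses and wireless networks, a link can often be used in one direction only. The links are then usually given, and only their directions can be chosen. For connectivity, this problem is settled by the theorem of Robbins [14]: a connected graph has a strongly connected orientation if and only if it has no bridge. We prove a counterpart of this theorem for spanners.

Let $P$ be a set of at least three points in a metric space. The length of an edge is the distance between its ends. For distinct $p,q\in P$, let $|\Delta(p,q)|$ be the smallest perimeter of a triangle in $P$ containing $p$ and $q$. Both of the following measures are due to Buchin et al. [2].

**Definition 1 (oriented dilation, detour dilation).** The *oriented dilation* of an oriented graph on $P$ is the maximum, over all pairs $p,q$, of the length of a shortest closed walk through $p$ and $q$ divided by $|\Delta(p,q)|$. The *detour dilation* of an undirected graph $G$ on $P$ is
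$$\tau=\max_{p\ne q}\frac{d_{G-pq}(p,q)}{|\Delta(p,q)|},$$
where $G-pq$ is $G$ without the edge $pq$, if it is present.

Small detour dilation is necessary for small oriented dilation. Buchin et al. [2] ask whether a triangulation of constant detour dilation can be oriented with constant oriented dilation, and how well a given geometric graph can be oriented. They also ask about networks in which only some edges are one-way.

Good orientations are known for particular graphs. The greedy triangulation of points in convex position can be oriented with constant dilation [2]. Complete metric graphs can be oriented with dilation $3/2$, which is optimal [1, 9]. Sparse oriented spanners are obtained from carefully chosen cycles with three or four edges [1, 3, 9]. For a given graph, finding the best orientation is NP-hard even in the Euclidean plane [3].

Two results from graph theory are close to our question. Chvátal and Thomassen [4] show that a graph can be oriented so that every edge on a cycle with $k$ edges lies on a directed cycle with $2^{O(k)}$ edges. Guttmann-Beck and Hassin [10] orient weighted planar graphs so that the *longest* round trip is within a constant factor of optimal. Neither result bounds the dilation of a geometric graph. A short detour may have arbitrarily many edges, and close pairs must be served together with distant ones.

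A metric space has *doubling dimension* at most $d$ if every ball can be covered by $2^d$ balls of half the radius. The space $\mathbb R^k$ has doubling dimension $O(k)$. Our main result is that for every graph on a point set of doubling dimension $d\ge1$,
$$\tau\ \le\ \text{minimum oriented dilation of an orientation}\ \le\ (d\tau)^{O(1)}.$$
Thus a family of graphs in $\mathbb R^k$ can be oriented with bounded dilation if and only if it has bounded detour dilation. This answers the question on orienting triangulations, for all graphs and in every dimension. The exponent we obtain is large, and the result is not a constant-factor approximation when $\tau$ is unbounded.

In Section 2 we show how to resolve conflicts between closed walks of one scale. In Section 3 we combine all scales without accumulating a loss. In Section 4 we derive the geometric results and show that they fail in unbounded dimension. The latter also shows that the theorem of Chvátal and Thomassen has no analogue for the stretch of weighted edges.

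*Table 1: Overview of the results.*

| Point set | Given graph | Dilation after orienting | Reference |
|---|---|---|---|
| doubling dimension $d$ | detour dilation $\tau$ | oriented, between $\tau$ and $(d\tau)^{O(1)}$ | Theorem 7 |
| doubling dimension $d$ | some edges marked one-way | directed, $(d\cdot\mathrm{OPT})^{O(1)}$ | Theorem 9 |
| general metric | detour dilation at most $5$ | oriented, unbounded | Theorem 10 |

## 2 Ordering Closed Walks

We begin with an abstract problem. A *tour* is a cyclic sequence of *steps*. A *position* is a place between two consecutive steps, so each step has two positions as its ends.

We are given finitely many tours, a symmetric *conflict* relation between steps of different tours, and undirected *links* between positions. Whenever two steps conflict, each end of either step is linked to an end of the other. Let $\Gamma$ be the graph on the tours in which two tours are adjacent if they have conflicting steps.

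Given a linear order of the tours, a step is *blocked* if it conflicts with a step of an earlier tour. A *move* either follows a link or goes forward along consecutive unblocked steps of one tour.

**Lemma 2 (ordering).** *Let $m$ be at least a sufficiently large constant. Suppose that, for every tour, the tours within distance $\log^4m$ of it in $\Gamma$ have at most $m$ steps in total. Then there is an order in which each position can be reached from every position of the same tour by $O(\log^5m)$ moves. It can be found in expected polynomial time.*

The clustering below follows Linial and Saks [11], Miller, Peng and Xu [12], and Elkin and Neiman [7].

*Proof.* Let $\ell=\lceil C\log m\rceil$ for a large constant $C$. If the $E_i$ are independent exponential variables of mean $1$ and the $a_i$ are real numbers, then
$$\Pr[\text{the $k$ largest values $E_i-a_i$ lie in an interval of length }\delta]\le(1-e^{-\delta})^{k-1}.\tag{1}$$
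Indeed, fix which $k-1$ values are largest, and fix all the other values. By memorylessness, each of these $k-1$ values independently exceeds the $k$-th largest by more than $\delta$ with probability at least $e^{-\delta}$.

We also use the algorithmic local lemma [13]. If each bad event has probability at most $p$ and shares random variables with at most $D$ others, where $ep(D+1)\le1$, then resampling finds an outcome avoiding all bad events in expected polynomial time.

We perform three random experiments in turn. In each, a bad event has probability at most $m^{-2}$ and depends only on variables within distance $O(\ell^3)$ in $\Gamma$. It therefore shares variables with at most $2m$ other bad events, and all of them can be avoided.

**Clusters.** In each of $\ell$ phases, every remaining tour $y$ draws an exponential variable $E_y$. Its value at a remaining tour $x$ is $\min(E_y,\ell)-\operatorname{dist}(x,y)$, with distances measured in the graph on the remaining tours. The tour $x$ joins the cluster with centre $y$ if the value of $y$ exceeds all other values at $x$ by more than $2$. Clustered tours are removed after the phase.

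If $x$ joins $y$, then $\operatorname{dist}(x,y)\le\ell$, and the next tour on a shortest path to $y$ joins $y$ as well. No neighbour of $x$ joins another cluster in this phase. Only tours within distance $\ell+2$ matter for $x$. By (1), $x$ joins a cluster with probability at least $e^{-2}-me^{-\ell}$ in each phase. The bad event for $x$ is that it never joins.

We obtain connected clusters of radius at most $\ell$. Adjacent clusters $U,V$ have different phases $\varphi(U)\ne\varphi(V)$.

**Times.** For adjacent clusters, give the arc from $U$ to $V$ the length $(\varphi(V)-\varphi(U))\bmod\ell$, which lies in $\{1,\dots,\ell-1\}$. Each cluster draws an exponential variable $E_U$. With distances given by these arc lengths, put
$$S(U)=\varphi(U)-\ell\min(\lfloor E_U\rfloor,\ell),\qquad T(V)=\min_U\bigl(S(U)+\operatorname{dist}(U,V)\bigr).$$
All times $T(V)$ lie in $[-\ell^2,\ell]$, so only clusters within $\ell^2+\ell$ arcs of $V$ matter. Every term in the minimum is congruent to $\varphi(V)$ modulo $\ell$. The bad event for $V$ is that at least $\ell$ clusters attain the minimum. By (1), it has probability at most $(1-1/e)^{\ell-1}+me^{-\ell}$.

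Adjacent clusters have different times. If $U,V$ are adjacent and $T(U)<T(V)$, then $T(V)-T(U)$ is at most the length of the arc from $U$ to $V$ and is congruent to it modulo $\ell$. Hence the two are equal.

Call a cluster a *source* if no adjacent cluster has a smaller time. A source $U$ has $T(U)=S(U)$. So if a path of increasing times leads from a source $U$ to $V$, then $U$ attains the minimum for $V$. Therefore fewer than $\ell$ sources reach $V$ by such paths.

**Ranks.** In a source, the *layer* of a tour is its distance from the centre. In any other cluster, it is the distance from the set of tours adjacent to a cluster of smaller time. Distances are taken inside the cluster, so layers are at most $2\ell$.

Each tour draws a uniform *rank* in $[0,1]$. We order the clusters by time, and the tours of a cluster by layer and then by rank. A tour without blocked steps is a *sink*. The sinks are exactly the centres of sources.

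A *descent* from a position goes forward to the first blocked step. It then follows a link to the first earlier tour conflicting with that step, in a fixed enumeration of the tours. It repeats this until it reaches a sink. Backward descents are defined symmetrically.

The bad event for a position and a direction is that the first $\ell$ links of the descent stay in one layer of one cluster. To bound its probability, expose the descent by asking, for each conflicting tour of this layer in turn, whether its rank is below the current rank. Tours asked before give the answer no. Thus each new rank is uniform below the previous one, and the rank after $\ell$ links is distributed as a product of independent uniform variables of expectation at most $2^{-\ell}$. This product is at least $m^{-4}$ with probability at most $m^42^{-\ell}$. Some tour within distance $\ell$ has rank below $m^{-4}$ with probability at most $m^{-3}$. The bad event requires one of these two events.

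A descent visits $O(\ell^2)$ clusters and $O(\ell)$ layers in each, and follows $O(\ell)$ links in each layer. It therefore has at most $D_0=O(\ell^4)$ moves.

**Routing.** Let $\Sigma(x)$ be the set of sinks reachable from a tour $x$ by paths in $\Gamma$ that decrease in the order. We showed above that $|\Sigma(x)|<\ell$. Draw an arc from one sink to another if at most $2D_0+3$ moves lead from a position of the first to a position of the second.

We claim that $\Sigma(x)$ induces a strongly connected digraph, and use induction along the order. If $x$ is not a sink, then $\Sigma(x)$ is the union of the sets $\Sigma(y)$ over its earlier neighbours $y$. Let $b$ be a blocked step of $x$, and let $b'$ be either $b$ or the next blocked step of $x$. Let $y$ and $y'$ be earlier tours conflicting with $b$ and $b'$, respectively.

A reversed backward descent and a link lead from a sink in $\Sigma(y)$ to the final end of $b$. From there, at most one move along $x$, a link and a descent lead to a sink in $\Sigma(y')$. Going around $x$ proves the claim.

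To connect two positions of $x$, descend from the first, travel through fewer than $\ell$ sinks, and finish with a reversed backward descent. Any two positions of one sink are one move apart, so this takes $O(\ell D_0)$ moves. ∎

## 3 Weighted Graphs

We now prove the statement from which our upper bounds follow. We allow parallel edges, and two parallel edges form a cycle.

**Theorem 3 (one-way distances).** *Let $t\ge2$ and $d\ge1$. Let $G$ be a connected multigraph with positive edge lengths such that*

- **(A1)** *every edge $e$ lies on a cycle of length at most $t|e|$, and*
- **(A2)** *for all $x\ge1$ and $y>0$, every set of vertices whose pairwise distances lie in $(y,xy]$ has at most $(xt)^d$ elements.*

*Then $G$ has an orientation in which every distance is at most $O\bigl((dt\log(dt))^{20}\bigr)$ times the distance in $G$. Given $t$ and $d$, it can be computed in expected time polynomial in the size of $G$ and the logarithm of the ratio of its longest to its shortest edge.*

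**Idea.** Applying Lemma 2 at one scale after another would multiply the loss at each scale. Instead, we go from large scales to small ones and protect the directed paths used at large scales. These paths are kept apart, except that a path may run alongside its own return path. A small closed walk can then adapt to the protected paths it meets. Protection is given up only in short intervals, whose total cost is bounded by a geometric series.

**Parameters.** Let $N=O(\log^5m)$ be the number of moves in Lemma 2. We put
$$r=30t^2,\qquad M=10rt,\qquad W=10tM,$$
$$K=3C_1NtW^2,\qquad \beta=3C_1NtK,\qquad A=3C_1NK,$$
and $\log m=C_2\,d\log(dt)$. Here $C_1$ is a large absolute constant, and $C_2$ is large compared to $C_1$. In particular, $K\ge100W$ and $\beta\ge100K$. The hidden constants in the estimates that determine $C_1$ and $C_2$ depend on neither of them.

Let $c(e)$ be the length of a shortest cycle through $e$. Let $H_s$ be the spanning subgraph formed by the edges with $c(e)\le s$, and let $d_s$ be its distance function. The *ball* $B_s(u,\rho)$ is the subgraph of $H_s$ induced by the vertices within $d_s$-distance $\rho$ of $u$. Every cycle of length at most $s$ lies in $H_s$. An edge of $H_s$ has length at most $s$, and by (A1) every other edge is longer than $s/t$.

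The *scales* form a decreasing sequence with ratio $\beta$. At the first scale $H_s=G$, and at the last scale $H_s$ has no edges.

### 3.1 Lanes

Let $B\subseteq H_s$, and let $\Pi$ be a directed path in $G$, possibly empty. Suppose that:

**(L)** No path in $B$ between two vertices of $\Pi$ is shorter than the subpath of $\Pi$ between them.

A directed path in $B$ is *legal* if it uses edges of $\Pi$ only in their direction. Its *cost* is its length outside $\Pi$.

A *lane* of scale $s$, with *host* $B$ and *base* $\Pi$, is a legal path $Q$ of minimum cost between its ends. We require that $B$ contains every edge of $H_s$ within $d_s$-distance $3s$ of $Q$. If $\Pi$ is empty, we take $B=H_s$, so $Q$ is a shortest path in $H_s$. Otherwise, $Q$ will lead from a vertex of $\Pi$ back to an earlier vertex of $\Pi$.

The edges of $Q$ outside $\Pi$ are its *own* edges. The *level* $g(v)$ of a vertex $v$ is the minimum cost of a legal path from the start of $Q$ to $v$. Along $Q$, the level increases by the length of each own edge and is constant on edges of $\Pi$.

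**Lemma 4.** *In this setting, the following hold.*

**(a)** *Suppose that $B$ contains an edge $f$ and all edges of $H_s$ within $d_s$-distance $s$ of $f$. Then each end of $f$ can be reached from the other at cost at most $t|f|$. In particular, along a path of $H_s$ within distance $s$ of $Q$, the level changes by at most $t$ times the length.*

**(b)** *Consider a subpath of $Q$ from $p\in\Pi$ to $q\in\Pi$. If $q$ precedes $p$ on $\Pi$, its length is at most twice its cost. If $p$ precedes $q$ and its cost is at most $s/2$, it is a subpath of $\Pi$.*

**(c)** *Let $\sigma<s$ be a scale. Let $a,b\in Q$ and $p,q\in\Pi$ satisfy*
$$d_\sigma(a,p)\le3r\sigma,\qquad d_\sigma(b,q)\le3r\sigma,\qquad M\sigma\le g(b)-g(a)\le5K\sigma.$$
*Then $q$ precedes $p$ on $\Pi$. Both $Q[a,b]$ and $\Pi[q,p]$ have length at most $12K\sigma$, and $\Pi[q,p]$ has length at least $(g(b)-g(a))/(3t)$.*

*Proof.* An *ear* is a path with no edge on $\Pi$ that has its ends, but no inner vertex, on $\Pi$. Its *span* is the subpath of $\Pi$ between its ends. By (L), an ear in $B$ is at least as long as its span.

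(a) Only going against an edge $f$ of $\Pi$ needs proof. A shortest cycle through $f$ lies in $B$ and contains an ear whose span contains $f$. By (L), the span is no longer than the rest of this cycle. So the ear and its span form a cycle through $f$ of length at most $c(f)\le s$, which also lies in $B$. Going around it costs at most $c(f)\le t|f|$.

(b) In the first case, the forward progress along $\Pi$ is at most the backward progress, which is at most the total length of the ears. In the second case, each ear forms a cycle of length at most $s$ with its span, so the span lies in $B$. Hence $\Pi[p,q]$ is a legal path of cost zero, and minimality of $Q$ gives the claim.

(c) Walk from $p$ to $a$ and from $b$ to $q$ along shortest paths of $H_\sigma$, and from $a$ to $b$ along $Q$. Apart from the edges shared by $Q[a,b]$ and $\Pi$, this walk has length at most $6K\sigma$. As in (b), the subpath of $\Pi$ between $p$ and $q$ lies in $B$. Thus $g$ does not increase along it in the direction of $\Pi$. By (a),
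$$g(q)-g(p)\ge g(b)-g(a)-6rt\sigma\ge\tfrac13\bigl(g(b)-g(a)\bigr)>0,$$
so $q$ precedes $p$. The backward progress of the walk is at most $6K\sigma$. This bounds both $|\Pi[q,p]|$ and the length shared by $Q[a,b]$ and $\Pi$, which gives the upper bounds. Applying (a) along $\Pi[q,p]$ gives the lower bound. ∎

For a scale $\sigma<s$, a *$\sigma$-contact* is a vertex of $Q$ that

- lies on $\Pi$, or
- is an end of an own edge in $H_\sigma$ and has $d_\sigma$-distance at most $2r\sigma$ from $\Pi$.

Its *foot* is a nearest vertex of $\Pi$ in $d_\sigma$. The set of contacts shrinks as $\sigma$ decreases. A lane with empty base has no contacts at any scale.

Let $a_1$ be the first $\sigma$-contact, and let $a_{j+1}$ be the first one of level at least $g(a_j)+W\sigma$. Let $p_j$ be the foot of $a_j$.

- *Block* $j$ is the interval of levels $[g(a_j),g(a_j)+W\sigma)$. The blocks are disjoint and contain the levels of all contacts.
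- *Cell* $j$ is the path $Q[a_j,a_{j+1}]$. It is *short* if its cost is at most $K\sigma$, and *long* otherwise.
- The *shadow* of a short cell $j$ is $\Pi[p_{j+1},p_j]$. By Lemma 4(c), it leads in the direction opposite to the cell.

### 3.2 Algorithm

The algorithm runs one stage for each scale, from large to small, and creates lanes. Every nonempty base consists of own edges of another lane, its *parent*. The lane with that base is a *child* of the parent.

At any time, an edge is either free or *held* by one lane of which it is an own edge. A held edge has the direction of that lane. We call a subpath of a lane or of its base *held* if the own edges on it are held by the lane and the base edges on it are held by the parent. Initially all edges are free. At the end, free edges are oriented arbitrarily.

We maintain two invariants.

- **(I1)** At the start of stage $s$, the held edges in any ball $B_s(u,3rs)$ are held by at most two lanes. If there are two, one is the parent of the other, and the edges held by the parent in this ball lie on the base of that child.
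- **(I2)** If a child has scale $s$, then no $s$-contact of its parent has level within $s$ of the level of a vertex of the child's base. Both levels are measured on the parent.

We now describe stage $s$. Let $\sigma=s/\beta$.

**Step 1: release.** Consider the blocks and cells of each lane at scale $s$. Block $j$ is *enclosed* if cells $j-2,\dots,j+2$ exist and are short, and they and their shadows are held. A level of a lane is *critical* if it lies in a block that is not enclosed, or if it is the level of an end of an own edge that the lane does not hold.

Simultaneously free every held edge of $H_s$ that has an end whose level is within $Ms$ of a critical level of its lane. Let $F$ be the set of edges that remain held.

**Step 2: tours.** Choose a maximal set of vertices with pairwise distances greater than $\sigma/t$ in $G$, the *net*. We build a tour for each pair $u,v$ of net points with $d_s(u,v)\le2s$.

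Call two vertices *near* if their $d_\sigma$-distance is at most $6r\sigma$. Besides edges, a tour may contain *jumps* between near vertices. Jumps will be realised by the later stages.

Let $P_0$ be a new lane from $u$ to $v$ with empty base. Let $Q_0$ be a new lane from $v$ to $u$ with base $P_0$ and host $H_s$. By Lemma 4(a, b), $Q_0$ has cost at most $2ts$ and length at most $4ts$. So the closed walk $Z_0=P_0Q_0$ lies in $B_s(u,5ts)$.

If $B_s(u,6ts)$ contains edges of $F$, we also construct a closed walk $Z$ through all of them. There are two cases.

*Case 1: some edge $e\in F$ in $B_s(u,rs)$ has an end whose level is within $Ms$ of a block $j$ of its lane $Q$.*

Since $e$ was not released, block $j$ is enclosed. Let $\Pi$ be the base of $Q$. By (I2), $e$ is not on the base of a child of $Q$. So by (I1), all edges of $F$ in $B_s(u,rs)$ lie on $Q$ or $\Pi$.

Take a shortest path in $H_s$ from $a_{j+2}$ to its foot. Keep the part from its last vertex near $Q$ to the first vertex from there on that is near $\Pi$. This part is a new lane with empty base, possibly without edges, which we call a *rung*. Together with two jumps, it leads from a vertex $y\in Q$ to a vertex $p\in\Pi$. Both are within $d_s$-distance $3rs$ of $a_{j+2}$.

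Construct a second rung in the same way at $a_{j-1}$, but directed from a vertex $q\in\Pi$ to a vertex $x\in Q$. Let $Z$ consist of $Q[x,y]$, the first rung, $\Pi[p,q]$ and the second rung, joined by the jumps.

We check that $Z$ is as required. By Lemma 4(a), the levels of $x$ and $y$ are within $Ms$ of $g(a_{j-1})$ and $g(a_{j+2})$, respectively. The levels in $B_s(u,rs)$ are within $2Ms$ of block $j$. Hence $Q[x,y]$ lies in cells $j-2,\dots,j+2$ and contains all own edges of $Q$ in this ball.

By Lemma 4(c), the vertices $p_{j+3},p,q,p_{j-2}$ occur on $\Pi$ in this order. Every vertex of $\Pi$ in the ball is within $2rs$ of an end of $e$, so the same lemma places it between $p$ and $q$. Thus $Z$ contains the required edges. Moreover, $Q[x,y]$ and $\Pi[p,q]$ were held before Step 1.

*Case 2: there is no such edge.*

The edges of $F$ in $B_s(u,rs)$ are then held by a single lane $Q$. Otherwise, by (I1), an end of an edge held by the child would be a contact, and Case 1 would apply. Let $T$ be the smallest subpath of $Q$ containing these edges, and let $e$ be one of them.

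All levels on $T$ are within $2rts=Ms/5$ of the level of an end of $e$. Hence no contact has level within $s$ of a level on $T$, and $T$ consists of own edges. All of them were held before Step 1, since $e$ was not released.

The ball $B_s(u,rs)$ lies in the host of $Q$. It contains no vertex of the base of $Q$, as otherwise the ends of $e$ would be contacts. Every path in the ball is therefore legal for $Q$, with cost equal to its length. By minimality of $Q$, the path $T$ satisfies (L) with this ball as host.

Let $T[x,y]$ be the smallest subpath containing the edges of $F$ in $B_s(u,6ts)$. It has length at most $12ts$. Let $Q_1$ be a new lane from $y$ to $x$ with base $T$ and host $B_s(u,rs)$. By Lemma 4(a, b), it has cost at most $12t^2s$ and length at most $24t^2s$. So its host contains the required neighbourhood, and (I2) holds. Let $Z=T[x,y]\,Q_1$.

*Expansion.* We expand each of the paths $Q_0$, $Q[x,y]$ and $Q_1$ that is present. After each short $\sigma$-cell contained in the path, we insert a jump to the start of its shadow, the shadow, a jump to the start of the cell, and the cell again. The cell together with this insertion is a *round*.

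In Case 1, Lemma 4(c) places the feet of all $\sigma$-contacts of $Q[x,y]$ on $\Pi[p_{j+3},p_{j-2}]$. So in both cases, every edge that $Z$ uses on behalf of an old lane was held by that lane before Step 1.

*Splicing.* Split the expanded $Z_0$ into its part from $u$ to $v$ and its part from $v$ to $u$. If a part visits vertices near the expanded $Z$, replace everything between the first and the last such visit by a jump, a subwalk of $Z$ and a jump. The result is the tour for $u,v$. Every edge retained from $Z_0$ has an end that is not near $Z$.

**Step 3: ordering.** Cut each tour greedily into steps, with cuts at $u$ and $v$. A step is a jump, a single edge outside $H_\sigma$, or a walk in $H_\sigma$ of length at most $\sigma$.

Two steps of different tours *conflict* if they contain edges outside $F$ that are equal, or that both lie in $H_\sigma$ and have near ends. For two copies of an edge outside $H_\sigma$, link the equal ends. For all other conflicts, link both ends of one step to both ends of the other. Linked positions have $d_\sigma$-distance $O(r\sigma)$.

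Order the tours by Lemma 2. Every edge outside $F$ in an unblocked step becomes held by the lane on whose behalf it is traversed. For a base edge, this is the parent. This ends the stage.

Lemma 2 applies for the following reason. A tour has $O(K^2\beta t)$ steps and stays within distance $O(Ks)$ of its net points. By (A2), the tours within distance $\log^4m$ in $\Gamma$ have $(K\beta t\log m)^{O(d)}$ steps in total. Since $K$ and $\beta$ are at most $(C_1t\log m)^{O(1)}$, this is at most $m$ for large $C_2$.

**Lemma 5.** *Step 3 assigns each edge to at most one lane, and the invariants are maintained.*

*Proof.* Invariant (I2) was checked in Case 2. It is trivial for $Q_0$, whose parent has no contacts.

We first record three facts about a single tour.

1. A retained edge of $Z_0$ has an end that is not near $Z$, and all edges of $F$ in $B_s(u,6ts)$ lie on $Z$.
2. All edges of $F$ in the host of $Q_1$ lie on its base.
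3. An edge of a rung has an end that is not near $Q$ and an end that is not near $\Pi$. All edges of $F$ within $d_s$-distance $6r\sigma$ of the rung lie on $Q$ or $\Pi$.

Only the last sentence needs proof. If the rung has an edge, its contact $a$ is not on $\Pi$. So $a$ is an end of an own edge of $Q$ in $H_s$, which was held before Step 1. Now apply (I1) and (I2) to $B_s(a,3rs)$. We also note that the two rungs have no near vertices, by Lemma 4(a), because their contacts differ in level by at least $3Ws$.

By these facts, a tour uses each edge on behalf of only one lane. If the edge is in $F$, this is the lane holding it. If two tours use the same edge outside $F$, then the step of the later tour is blocked. So the assignment is well defined.

For (I1), consider a ball $B'$ of radius $3r\sigma$ in $H_\sigma$. Any two of its vertices are near, so its held edges outside $F$ come from one tour. If no new lane holds an edge of $B'$, then every held edge of $B'$ was held by the same lane at the start of stage $s$, and (I1) is inherited. Otherwise:

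- If $P_0$ or $Q_0$ holds an edge of $B'$, then by Fact 1 the ball contains no edge of $Z$ or $F$.
- If not, and $Q_1$ holds an edge of $B'$, then by Fact 2 every held edge of $B'$ is held by $Q_1$ or lies on $T$ and is held by its parent.
- In the remaining case a rung holds an edge of $B'$. By Fact 3, no other lane does.

In each case (I1) holds. ∎

### 3.3 Analysis

Let $\operatorname{dist}$ denote distance in the final orientation. We prove, from small scales to large ones, that
$$d_s(u,v)\le s\quad\Longrightarrow\quad\operatorname{dist}(u,v)\le As.\tag{2}$$
This is trivial at the last scale. Assume that it holds for $\sigma$ and all smaller scales.

By (2), a path in $H_\sigma$ of length $L$ can be replaced, in either direction, by a directed path of length at most $A(2L+\sigma)$. An edge outside $H_\sigma$ that is held at the start of stage $\sigma$ keeps its direction for ever. A path of length $L$ has at most $tL/\sigma$ edges outside $H_\sigma$. So if a path of length $L$ from $a$ to $b$ is held at the start of stage $\sigma$, then
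$$\operatorname{dist}(a,b)=O\bigl(A(tL+\sigma)\bigr).\tag{3}$$

For long paths we need a much better bound. A subpath $S$ of a lane is *$\sigma$-sound* if, at the start of stage $\sigma$, both $S$ and the shadows of all short $\sigma$-cells contained in $S$ are held. Subpaths of sound paths are sound.

**Lemma 6 (protected paths).** *If $S$ is a $\sigma$-sound path from $a$ to $b$, then*
$$\operatorname{dist}(a,b)\le|S|+O(AtW)\left(\sigma+\frac{\operatorname{cost}(S)}K\right).$$
*If no inner vertex of $S$ is a $\sigma$-contact, the term $\operatorname{cost}(S)/K$ can be omitted.*

*Proof.* Let $Q$ be the lane of $S$, let $\Pi$ be its base, and let $L$ be the number of long $\sigma$-cells in $S$. We first pass from $\sigma$ to the next scale $\sigma'=\sigma/\beta$.

Call block $j$ *safe* if cells $j-2,\dots,j+2$ are short and contained in $S$. Safe blocks are enclosed. The *windows* are the $M\sigma$-neighbourhoods of $g(a)$, of $g(b)$, and of the unsafe blocks. Only $O(1+L)$ windows meet the range of levels of $S$, and each has length at most $2W\sigma$.

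Mark the vertices of $S$ whose levels lie in windows. A *stretch* is a maximal subpath of $S$ without marked vertices. Then $S$ splits into $O(1+L)$ stretches, $O(1+L)$ subpaths inside windows, and $O(1+L)$ single edges between them.

*Single edges.* Such an edge either keeps its direction or, by (2), can be bypassed at length at most $A\sigma$.

*Subpaths inside windows.* By Lemma 4(b), such a subpath consists of at most three parts of length $O(W\sigma)$ and at most one subpath of $\Pi$. By (3), the short parts can be bypassed at length $O(AtW\sigma)$. The subpath of $\Pi$ is a held subpath of the parent, and it has no contacts there by (I2). It is therefore $\sigma$-sound. We decompose it in the same way, obtaining $O(1)$ further short parts, single edges and stretches.

*Stretches.* We claim that every stretch is $\sigma'$-sound. Its own edges are not released in stage $\sigma$, because every level of $S$ within $M\sigma$ of a critical level lies in a window. This settles the stretches on the parent.

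For a stretch on $Q$, it remains to consider its base edges and the shadows of its short $\sigma'$-cells. Let $w$ be a $\sigma'$-contact on the stretch. It is an unmarked $\sigma$-contact, so its level lies in a safe block $j$. By Lemma 4(c), its foot at scale $\sigma'$ lies on the held path $\Pi[p_{j+3},p_{j-2}]$. Along this path, the foot is at least $W\sigma/(3t)>3M\sigma$ away from both ends.

A base edge in $H_\sigma$ has length at most $\sigma$, and so does the shadow of a short $\sigma'$-cell. Hence these edges lie on the held path and are more than $M\sigma$ away from its ends. On the parent, the level grows along $\Pi$ by exactly the length, and by (I2) no block is within $M\sigma$. So none of these edges is released. Base edges outside $H_\sigma$ are never released. This proves the claim.

We repeat this decomposition at the scales $\sigma_k=\sigma/\beta^k$. At the last scale, all remaining stretches keep their directions. Let $n_k$ be the number of paths considered at scale $\sigma_k$, and let $L_k$ be the number of long $\sigma_k$-cells in them. Then $n_0=1$ and $n_{k+1}=O(n_k+L_k)$. Since $\beta$ is large,
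$$\operatorname{dist}(a,b)\le|S|+O(AtW)\sum_k(n_k+L_k)\sigma_k\le|S|+O(AtW)\Bigl(\sigma+\sum_kL_k\sigma_k\Bigr).$$
If $S$ has no inner contact, then $L_k\le1$ for all $k$, and we are done.

In general, a *gap* is a subpath of $Q$ between consecutive contacts. Each long $\sigma_k$-cell ends with a gap of cost at least $K\sigma_k/2$. Spread a charge of $\sigma_k$ uniformly over the length of this gap. As $k$ increases, contacts disappear, so the gap containing a given point only grows.

Suppose that a point of an own edge is first charged at scale $\sigma_k$, in a gap of cost $\gamma$. Its total charge per unit length is at most
$$\sum_{i\ge k}\frac{\sigma_i}{\gamma}\le\frac{2\sigma_k}{\gamma}\le\frac4K.$$
Therefore $\sum_kL_k\sigma_k\le4\operatorname{cost}(S)/K$. ∎

*Proof of Theorem 3.* We prove (2) for $s=\beta\sigma$ by bounding the length needed for one move of stage $s$. By (2) at scale $\sigma$, a link or a jump needs length $O(Ar\sigma)$.

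Consider a move along unblocked steps. All its edges are held at the start of stage $\sigma$. It consists of $O(1)$ jumps, $O(1)$ subpaths of lanes that have no contacts on them, and $O(1)$ subwalks of expanded paths.

A subwalk of an expanded path contains at most two incomplete rounds. By (3) and Lemma 4(c), these need length $O(AtK\sigma)$. The subpath $S$ of the lane between them is $\sigma$-sound, because the round of each of its short cells is traversed completely. We apply Lemma 6 to $S$ and skip the insertions. There are two possibilities.

- If $S$ lies on $Q_0$ or $Q_1$, its cost is at most $12t^2s\le Ws$.
- If $S$ lies on $Q[x,y]$, it lies in five cells of scale $s$. Each such cell is a path of cost at most $Ws$ followed by a gap. The gap has no inner $s$-contact and hence no inner $\sigma$-contact. So $S$ splits into at most five paths of cost at most $Ws$ and at most five paths to which the second statement of Lemma 6 applies.

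That second statement also applies to the subpaths without contacts. All these paths have length $O(Ks)$. Hence one move can be realised by a directed path of length
$$O\bigl(Ks+AtK\sigma+AtW^2s/K\bigr).$$

Now let $d_s(u,v)\le s$. Each of $u,v$ is joined to a net point by a path of length at most $\sigma/t$, which lies in $H_\sigma$ by (A1). The two net points are equal or have $d_s$-distance at most $2s$. In the latter case they lie on a common tour, and $N$ moves lead from one to the other. For a sufficiently large absolute constant $C_1$, we obtain
$$\operatorname{dist}(u,v)\le C_1N\left(Ks+\frac{AtKs}{\beta}+\frac{AtW^2s}{K}\right)=As.$$
This proves (2).

Finally, let $e$ be an edge, and let $s$ be the smallest scale with $e\in H_s$. Then $s<\beta c(e)\le\beta t|e|$. By (2), the distance between the ends of $e$ is at most $A\beta t|e|$ in both directions. Since $W=O(t^4)$ and $N=O((d\log(dt))^5)$, we have
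$$A\beta t=O(N^4t^{20})=O\bigl((dt\log(dt))^{20}\bigr).$$
Summing along shortest paths gives the bound for all pairs. Each stage consists of polynomially many shortest path computations and one application of Lemma 2. ∎

## 4 Metric Point Sets

### 4.1 Bounded Dimension

The running times in this section are those of Theorem 3.

**Theorem 7 (orienting a given graph).** *Let $G$ be a graph with finite detour dilation $\tau$ on a point set of doubling dimension at most $d$, where $d\ge1$. Every orientation of $G$ has oriented dilation at least $\tau$. An orientation with oriented dilation $O((d\tau)^{22})$ can be computed in expected polynomial time.*

*Proof.* In any orientation, one of the two shortest paths between $p$ and $q$ avoids the edge $pq$. This gives the lower bound. Note also that $\tau\ge1/2$, since every path from $p$ to $q$ avoiding $pq$ has length at least $|\Delta(p,q)|/2$.

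Give each edge $e=pq$ the new length $w(e)=|\Delta(p,q)|\ge|e|$. If $e'$ is an edge adjacent to $e$, then $w(e)\le2(|e|+|e'|)$. So the new length of a path with at least two edges is at most six times its old length. Hence any two points $p,q$ are joined in $G-pq$ by a path of new length at most $6\tau|\Delta(p,q)|$. This gives (A1) with $t=1+6\tau$.

For (A2), consider a set whose pairwise distances in the reweighted graph lie in $(y,xy]$. Its diameter in the metric space is at most $xy$. Any three points in a ball of radius $y/(36\tau)$ form a triangle of perimeter at most $y/(6\tau)$, so two of them have distance at most $y$ in the reweighted graph. Thus each such ball contains at most two points of the set. Covering the set by such balls shows that it has $(xt)^{O(d)}$ points.

By Theorem 3, there is an orientation in which both distances between $p$ and $q$ are at most $O((d\tau)^{21})\cdot6\tau|\Delta(p,q)|$. ∎

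Theorem 7 turns constructions of undirected fault-tolerant spanners into constructions of oriented spanners on the same edges. For example, for fixed $k$, Czumaj and Zhao [5] construct on every point set in $\mathbb R^k$ a $2$-spanner that tolerates one edge fault, has bounded degree, and has length $O(1)$ times that of a minimum spanning tree. Tolerating one fault means that, after deleting any one edge, distances are at most twice those in the complete graph without that edge. Such a graph has detour dilation at most $2$.

**Corollary 8.** *For fixed $k$, every set of at least three points in $\mathbb R^k$ has an oriented spanner of constant dilation and bounded degree, whose length is within a constant factor of that of a minimum spanning tree.*

### 4.2 Partly One-Way Networks

Suppose now that only some edges are marked as one-way, while the others can be used in both directions. The *directed dilation* is the maximum, over all ordered pairs $p,q$, of the distance from $p$ to $q$ in the network divided by $|pq|$.

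**Theorem 9 (marked edges).** *Let $G$ be a graph with marked edges on a point set of doubling dimension at most $d$, where $d\ge1$. Suppose that $G$ is an undirected $t$-spanner, and that every marked edge $pq$ satisfies $d_{G-pq}(p,q)\le t|pq|$. Then the marked edges can be oriented, in expected polynomial time, so that the directed dilation is $O((dt)^{22})$. Both assumptions are necessary for directed dilation at most $t$.*

*Proof.* The graph of any directed $t$-spanner is an undirected $t$-spanner, and travelling against a marked edge requires a path avoiding it. This proves necessity.

For the upper bound, double every unmarked edge. Then (A1) holds with $t+1$ in place of $t$. Points at distance greater than $y$ in $G$ have distance greater than $y/t$ in the metric space, so (A2) holds with exponent $O(d)$. Apply Theorem 3, keep the directions of the marked edges, and use once more that $G$ is a $t$-spanner. ∎

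In particular, we may mark *all* edges of a $t$-spanner that have a detour of at most $t$ times their length. Every other edge must be two-way in any directed $t$-spanner within $G$. So directed dilation $(dt)^{O(1)}$ can be achieved with only those two-way edges that dilation $t$ forces.

### 4.3 Unbounded Dimension

We finally show that the dimension cannot be removed from Theorem 7. The construction uses the gluing idea behind Tutte's graphs of large chromatic number [6]. We need the following theorem of Erdős and Hajnal [8]: for all $k\ge2$ and $z$, there is a finite $k$-uniform hypergraph of girth greater than $z$ that is not $2$-colourable.

**Theorem 10 (lower bound).** *For every $h\ge1$, there is a graph of detour dilation at most $5$ on a finite metric space such that every orientation has oriented dilation at least $2^h/4$.*

*Proof.* Let $\lambda=2^h$ and $z=\lambda^{h+1}$. An edge of *type* $j$ has length $\lambda^j$ and a reference direction. Let $G_h$ be a single edge of type $h$. For $j=h,\dots,1$, we construct $G_{j-1}$ from $G_j$ in two steps.

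First, join the ends of every edge of type $j$ by a new path, its *detour*, consisting of $8\lambda+1$ edges of length $\lambda^{j-1}$. The $4\lambda$ even-numbered edges of this path have type $j-1$, and their reference directions alternate. The odd-numbered edges have no type. Call the result $G_j'$. Its edges of type $j-1$ form a matching, say of size $k$.

Second, take a $k$-uniform hypergraph as above. Represent each of its vertices by an edge of type $j-1$, with these edges pairwise disjoint. For each hyperedge, take a copy of $G'_j$ and identify its matching with the edges representing that hyperedge, respecting the reference directions. The result is $G_{j-1}$.

Obtain $G$ from $G_0$ by attaching an equilateral triangle with a new vertex to every edge that has type $0$ or no type. Call a cycle *basic* if it is such a triangle or consists of an edge and its detour.

Every chordless cycle with at most $z$ edges is basic. Indeed, when two graphs are glued along at most one edge, a chordless cycle lies in one of them. In the second step, any $z$ copies can be ordered so that each meets the earlier ones in at most one edge, by the girth condition. So the claim is preserved throughout the construction.

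Consider a path with fewer than $z$ edges between the ends of an edge $e$, other than $e$ itself. Repeatedly shortcutting along chords shows that it visits, in order, all vertices of a basic cycle through $e$. Paths with at least $z$ edges have length at least $\lambda^{h+1}$.

No edge of a basic cycle is longer than the rest of that cycle. By induction on the number of edges of a path, every edge of $G$ is therefore a shortest path. We take the shortest-path metric of $G$ as the metric space. Every edge has an alternative path at most nine times as long. Since $|\Delta(p,q)|\ge2|pq|$, the detour dilation is at most $5$.

Now fix an orientation. Colour each typed edge according to whether it follows its reference direction. Some copy of $G'_1$ in $G_0$ has all its edges of type $0$ in one colour. Inside its subgraph $G_1$, some copy of $G'_2$ has all its edges of type $1$ in one colour. Continuing in this way, we choose nested copies of all $G_j$.

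We claim that, for every edge $e$ of type $j$ in the chosen copy of $G_j$, every directed path from its head to its tail has length at least $2^j\lambda^j$. This is clear for $j=0$ and for paths with at least $z$ edges. Any other path visits the vertices of a basic cycle through $e$ in order, and there are two possibilities.

- The cycle contains an edge of type $j+1$. Then the path has length at least $\lambda^{j+1}\ge2^j\lambda^j$.
- The cycle consists of $e$ and its detour. The typed edges of this detour have one colour and alternating reference directions, so $2\lambda$ of them point against the direction of travel. By induction, the path has length at least $2\lambda\cdot2^{j-1}\lambda^{j-1}=2^j\lambda^j$.

Let $pq$ be the chosen edge of type $h$. It is adjacent to a shorter edge, so $|\Delta(p,q)|\le4\lambda^h$. Every closed walk through $p$ and $q$ has length at least $2^h\lambda^h$, which gives the bound. ∎

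## 5 Conclusion and Outlook

In bounded dimension, detour dilation determines the best oriented dilation of a graph up to a polynomial. It plays the role for spanners that the absence of bridges plays in Robbins's theorem. In general metric spaces, no such characterisation by detour dilation holds. Several questions remain open.

- The exponent in Theorem 7 comes from generous choices of parameters. In the plane, is there always an orientation with oriented dilation $\tau^{1+o(1)}$?
- Can the minimum oriented dilation of a given Euclidean graph be approximated within a constant factor?
- Theorem 10 shows that some dependence on $d$ is necessary. Must it be polynomial?
- Does Theorem 3 hold for all weighted planar graphs without assumption (A2), with a bound depending only on $t$?
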